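\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\length}{length}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GrBD}{\Gr^{\mathrm{BD}}_{\cG}}
\newcommand{\Zadd}{\cZ^{\mathrm{add}}}
\newcommand{\Sat}{P_{L^+G}(\Gr,\Fp)}
\newcommand{\PI}{P_{I}(\Fl,\Fp)}
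\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmrk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\title[Central $\Fp$-sheaves beyond the semisimple category]{Central perverse $\Fp$-sheaves beyond the semisimple Satake category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cass constructed a central functor on the semisimple part of the mod $p$ Satake category of a reductive group $G$, assuming that $p>2$ and that $G_{\mathrm{der}}$ is almost simple. We show that nearby cycles, formed using a multiplicative coordinate, give an exact central functor on the whole Satake category, for every $p$ and every $G$. Its pushforward to the affine Grassmannian is the semisimplification. We then show that semisimplification cannot be avoided in general. First, Cass's functor is not exact on the whole category unless $G$ is a torus. Second, if $G$ has a simple factor of rank at least two, then some object of length two is not the pushforward of any central perverse sheaf on the affine flag variety.
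\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
For a split reductive group over a local field of characteristic $p$, the center of the Iwahori mod $p$ Hecke algebra maps isomorphically onto the spherical mod $p$ Hecke algebra \cite{Vig05, Oll14}. Cass \cite[1.1]{Cas21} lifted the inverse map to a functor between categories of perverse $\Fp$-sheaves, adapting the $\ell$-adic constructions of Gaitsgory \cite{Gai01} and Zhu \cite{Zhu14}. His theorem has three restrictions: $p$ is odd, the derived group is almost simple, and only semisimple objects of the mod $p$ Satake category are allowed.

The last restriction is the most serious, since this category is not semisimple. Cass observed that his functor is defined on all objects, and left open whether it is exact \cite[1.2]{Cas21}. The subsequent work on $\Fp$-sheaves on affine flag varieties \cite{CP, CX, CL} concerns constant term functors and mixed characteristic, and to our knowledge it does not address this question. In this paper we remove the first two restrictions and determine which parts of the theorem survive when the third is removed.

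\subsection{Main results}
Let $k$ be an algebraically closed field of any characteristic $p>0$, and let $G$ be any connected reductive group over $k$. Choose $T\subset B\subset G$, and let $I\subset L^+G$ be the corresponding Iwahori group. Write $\pi\colon \Fl\to\Gr$ for the projection from the affine flag variety to the affine Grassmannian, $W$ for the Weyl group, and $\tilde W$ for the Iwahori--Weyl group.

We use the categories $\Sat$ and $\PI$ of equivariant perverse sheaves from \cite{Cas22}. Their simple objects $\IC_\mu$ and $\IC_w$ are the shifted constant sheaves on the Schubert varieties $\Gr_{\le\mu}$ and $\Fl_w$, where $\mu\in X_*(T)^+$ and $w\in\tilde W$. Let
\[
\Adm(\mu)=\{w\in\tilde W : w\le t_{\mu'}\text{ for some }\mu'\in W\mu\},\qquad \cA(\mu)=\bigcup_{w\in \Adm(\mu)}\Fl_w,
\]
and let $\cZ_\mu$ be the sheaf $\Fp[\dim \cA(\mu)]$ on $\cA(\mu)$.

\begin{thm}\label{main}
The nearby cycles of Definition \ref{defZ} form an exact faithful functor $\cZ\colon\Sat\to\PI$ with the following properties, for all $\cF,\cF'\in\Sat$ and $\cE\in\PI$.
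\begin{enumerate}[{\normalfont (i)}]
\item There are canonical isomorphisms $\cZ(\IC_\mu)\cong\cZ_\mu$.
\item The complex $R\pi_*\cZ(\cF)$ is a semisimple perverse sheaf with the same composition factors as $\cF$. If $\cF$ is semisimple, it is canonically isomorphic to $\cF$.
\item The convolution $\cZ(\cF)*\cE$ lies in $\PI$.
\item There is a natural isomorphism $\cZ(\cF)*\cE\cong\cE*\cZ(\cF)$.
\item There is a natural isomorphism $\cZ(\cF*\cF')\cong\cZ(\cF)*\cZ(\cF')$.
\end{enumerate}
\end{thm}

On semisimple objects $\cZ$ agrees with Cass's functor. Thus \cite[1.1]{Cas21} holds as stated for all $p$ and all $G$.

\begin{rmrk}
Cass and P\'epin \cite[\S1.3]{CP} constructed a monoidal semisimplification functor. Composing with it is a formal way to extend a functor given on semisimple objects. For general objects, the content of Theorem \ref{main} is that the nearby cycles themselves are exact and compatible with convolution.
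\end{rmrk}

\subsection{Optimality}
One would like to replace (ii) by an isomorphism $R\pi_*\cZ(\cF)\cong\cF$ for every $\cF$. The obvious candidate is Cass's functor, which we denote by $\Zadd$. To define nearby cycles one spreads $\cF$ out over $\mathbb{A}^1-0$, and this requires a local coordinate at each point $x$. Cass uses $t-x$, whereas we use $t/x-1$. The next theorem answers the question in \cite[1.2]{Cas21}.

\begin{thm}\label{thmadd}
For $\cF\in\Sat$ we have $\length\Zadd(\cF)\le\length\cZ(\cF)$, with equality if and only if $\cF$ is semisimple. Hence $\Zadd$ is exact on the subquotients of $\cF$ if and only if $\cF$ is semisimple. It is exact on $\Sat$ if and only if $G$ is a torus.
\end{thm}

In higher rank no other construction can succeed either. Call $\cE\in\PI$ \emph{weakly central} if $\cE*\IC_s\cong\IC_s*\cE$ for every simple reflection $s\in\tilde W$. No compatibility between these isomorphisms is required.

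\begin{thm}\label{thmnolift}
Suppose the root system of $G$ has an irreducible component of rank at least two. Then there is an exact sequence $0\to\IC_\mu\to\cF\to\IC_\lambda\to0$ in $\Sat$ with the following property: if $\cE\in\PI$ is weakly central, or is an extension of $\cZ_\lambda$ by $\cZ_\mu$, then $R\pi_*\cE\not\cong\cF$.
\end{thm}

For such $G$ and every $p$, a right inverse of $R\pi_*$ defined on all of $\Sat$ therefore cannot satisfy (iv), and if it is exact it cannot satisfy (i). So the literal extension of \cite[1.1]{Cas21} to the whole category is false. When all simple factors of $G$ have rank one, Theorem \ref{thmadd} excludes Cass's functor, but we do not know whether some other functor works.

\subsection{Methods}
We follow \cite{Cas21} in defining nearby cycles through intermediate extensions and in proving centrality on a Beilinson--Drinfeld Grassmannian. We use the $F$-rationality of local models, which Fakhruddin--Haines--Louren\c{c}o--Richarz \cite{FHLR} extended to $p=2$. The new ingredient in Theorem \ref{main} is a vanishing statement for extension classes fixed by loop rotation (Proposition \ref{weights}). Together with a computation of stalks, it replaces the Frobenius splittings of Beilinson--Drinfeld Schubert varieties and the theorem of Kov\'acs used in \cite{Cas21}.

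For Theorem \ref{thmnolift} we construct an extension class in the local cohomology of a four-dimensional transversal slice. If it lifted to $\Fl$, then taking residues against a family of logarithmic forms would write a nonzero linear polynomial in the form $Q-Q^p$.

\section{Construction of the functor $\cZ$}

Throughout the proofs we assume that $G_{\mathrm{der}}$ is simply connected. This loses no generality. Indeed, $G$ has a central extension by a torus with this property, and the induced maps on all the Grassmannians below are universal homeomorphisms on connected components; see \cite[3.9]{Cas21}.

\subsection{Local affine Schubert varieties}
We use the following facts from \cite[\S\S2--3 and 1.4--1.7]{Cas22}, which hold for every $p$.
\begin{itemize}
\item Constructible perverse $\Fp$-sheaves have finite length. For an open immersion $j$, the sheaf $j_{!*}\cF$ is the unique extension of $\cF$ with no subobject or quotient supported on the boundary. The functor $j_{!*}$ preserves injections and surjections and commutes with smooth pullback.
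\item For a smooth connected group, the equivariant perverse sheaves are those whose pullbacks along the action and the projection are isomorphic. They form a full subcategory closed under subquotients. The class of an equivariant extension has equal pullbacks along these two maps.
\item If $X$ is Cohen--Macaulay and equidimensional then $\Fp[\dim X]$ is perverse. If $X$ is integral and $F$-rational then this perverse sheaf is simple.
\item The varieties $\Gr_{\le\mu}$ and $\Fl_w$ are strongly $F$-regular, hence $F$-rational.
\end{itemize}
In addition, $\Gr_{\le\mu}$ is Gorenstein \cite[2.1.21]{Zhu17}.

Write $\one_X$ for the constant sheaf $\Fp$ on a closed subset $X$. We call an irreducible variety $X$ \emph{good} if $\one_X[\dim X]$ is a simple perverse sheaf, which we then denote by $\IC_X$. For $Z\subset X$ closed, the Artin--Schreier sequence gives an exact sequence
\begin{equation}\label{AS}
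0\to H^n_Z(X,\cO)/(1-F)\to H^{n+1}_Z(X,\Fp)\to H^{n+1}_Z(X,\cO).
\end{equation}

\begin{lem}\label{purity}
If $X$ is good and $Z\subsetneq X$ is closed of codimension at least $n$, then $H^i_Z(X,\Fp)=0$ for $i\le n$.
\end{lem}

\begin{proof}
This group is $\Hom(\one_Z[\dim X-i],\IC_X)$. The source lies in ${}^pD^{\le0}$ and is supported on $Z$, while the target is simple with support $X$.
\end{proof}

\begin{lem}\label{graded}
Let $V=\bigoplus_{m\in\mathbb{Z}}V_m$ be a $k$-vector space with a $p$-linear map $F$ such that $F(V_m)\subset V_{pm}$. Then
\[
V/(1-F)=V_0/(1-F)\ \oplus\ \bigoplus_{p\nmid m}\varinjlim_e V_{mp^e}.
\]
If $V_0$ is finite-dimensional, the first summand vanishes and $k^\times$ fixes no nonzero element of $V/(1-F)$.
\end{lem}

\begin{proof}
The formula is the usual presentation of a colimit. The map $1-F$ is surjective on a finite-dimensional space because $k$ is algebraically closed. Each colimit is a $k$-vector space on which $r\in k^\times$ acts by the scalar $r^m$.
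\end{proof}

A proper surjection $f$ is \emph{acyclic} if $\Fp\to Rf_*\Fp$ is an isomorphism. This can be tested on fibers. If $f$ is acyclic, then $g\circ f$ is acyclic if and only if $g$ is. The next lemma is standard; compare \cite[\S1.7]{CP}.

\begin{lem}\label{acyclic}
Let $A\subset\Fl$ be a finite union of Schubert varieties. The projection of $A$ to any partial affine flag variety, and the convolution maps $A\ttimes\Fl_w\to\Fl$ and $\Fl_w\ttimes A\to\Fl$, are acyclic onto their images.
\end{lem}

\begin{proof}
A fiber of the projection is a union of Schubert varieties in a finite flag variety. It is paved by affine spaces, exactly one of which is a point, and $R\Gamma_c(\mathbb{A}^m,\Fp)=0$ for $m>0$. This proves the first claim. For a simple reflection $s$, the fibers of $A\ttimes\Fl_s\to\Fl$ are fibers of such a projection. By induction, a Demazure resolution $D\to\Fl_w$ and the map $A\ttimes D\to\Fl$ are acyclic onto their images, and the second claim follows. Inversion in $LG$ identifies the fibers of the last map with those of $A^{-1}\ttimes\Fl_{w^{-1}}\to\Fl$.
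\end{proof}

The paving argument also gives $H^1(\Gr_{\le\mu},\Fp)=0$. Schubert subvarieties of $\Gr_{\le\mu}$ stable under $L^+G$ have even codimension. Combining these facts with Lemma \ref{purity}, we find that in the category of all perverse sheaves
\begin{equation}\label{ext}
\Ext^1(\IC_\lambda,\IC_\mu)=\begin{cases}H^{n+1}_{\Gr_{\le\lambda}}(\Gr_{\le\mu},\Fp)&\text{if }\lambda<\mu,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $n=\dim\Gr_{\le\mu}-\dim\Gr_{\le\lambda}$.

\subsection{Global affine Schubert varieties}
Let $C=\Spec k[t]$ and $C^\circ=C-0$. Let $\cG$ be the group scheme over $C$ obtained from $G\times C$ by dilating $B$ at $0$. We use the ind-schemes $\Gr_\cG\subset\GrBD$ of \cite[\S2.2, \S3.1]{Cas21}. They classify a point $x\in C$ and a $\cG$-torsor on $C$ trivialized away from $x$, respectively away from $x$ and $0$. We also write $x$ for the coordinate on the base. Both have special fiber $\Fl$. Over $C^\circ$ they are isomorphic to $\Gr\times C^\circ$ and $\Gr\times C^\circ\times\Fl$.

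Let $\cX_\mu\subset\Gr_\cG$ and $\cX_{\mu,w}\subset\GrBD$ be the reduced closures of $\Gr_{\le\mu}\times C^\circ$ and $\Gr_{\le\mu}\times C^\circ\times\Fl_w$. The following is the split case of \cite[Theorem 1.1 and \S1.3]{FHLR}, which extends results of \cite{Zhu14, Cas21} to all $p$.

\begin{thm}\label{localmodel}
The variety $\cX_\mu$ is normal, Cohen--Macaulay and $F$-rational, and its special fiber is $\cA(\mu)$. In particular, $\cX_\mu$ is good.
\end{thm}

The group $\cG(k[t])$ acts on $\GrBD$ by changing the trivialization. For $v\in\tilde W$ it contains the finite-dimensional unipotent group $U_v$, a product of positive affine root groups, that acts simply transitively on the Schubert cell $C(v)\subset\Fl$. Scaling $t$ gives an action of $\mathbb{G}_m$, called loop rotation. We put $\tilde T=T\times\mathbb{G}_m$. All these groups preserve $\cX_\mu$ and $\cX_{\mu,w}$. A simple perverse sheaf on $\Fl$ that is equivariant for every $U_v$ is one of the sheaves $\IC_v$.

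\begin{prop}\label{weights}
Let $X\subset\GrBD$ be a good closed subvariety stable under $\tilde T$ and $U_v$, with $X\not\subset\Fl_v$. Then every element of $\Ext^1(\IC_v,\IC_X)$ with finite $\tilde T(k)$-orbit is zero.
\end{prop}

\begin{proof}
The group in question is $H^{n+1}_{\Fl_v\cap X}(X,\Fp)$, where $n=\dim X-\ell(v)$. It vanishes by Lemma \ref{purity} unless $\Fl_v\subset X$. In that case, the same lemma shows that it embeds in $H^{n+1}_{C(v)}(X,\Fp)$. Since $\tilde T(k)$ is divisible, an element with finite orbit is fixed.

Choose a cocharacter of $\tilde T$ that is positive on all positive affine roots, including the imaginary root $\delta$. Its weights on $T_vC(v)$ are positive, and its weights on $T_v\Fl/T_vC(v)$ are negative. The rotation $g(t)\mapsto g(rt)$ moves a pole at $x$ to $x/r$, so $T_0C$ has weight $-\delta$. Hence all weights on $T_vX/T_vC(v)$ are negative.

The variety $X$ is equivariantly quasi-projective, so $v$ has a $\tilde T$-stable affine neighborhood. Choose $\ell(v)$ eigenfunctions on it that vanish at $v$ and restrict to local coordinates on $C(v)$, and let $\Sigma$ be their zero scheme. By the Jacobian criterion and equivariance, $U_v\times\Sigma\to X$ is \'etale along $U_v\times\{v\}$. The cotangent space of $\Sigma$ at $v$ has positive weights. After shrinking $\Sigma$ we may thus assume that $\cO(\Sigma)$ is positively graded with vertex $v$. It has dimension $n$, and excision gives
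\[
H^i_{C(v)}(X,\cO)=\cO(U_v)\otimes H^i_v(\Sigma,\cO).
\]
This vanishes for $i=n+1$. For $i=n$, both factors have finite-dimensional graded pieces and degrees bounded above. So the part of degree zero is finite-dimensional, and we conclude by \eqref{AS} and Lemma \ref{graded}.
\end{proof}

\subsection{The definition of $\cZ$}
For a quasi-projective $C$-scheme, let $j$ and $i$ be the inclusions of the parts over $C^\circ$ and $0$. Following \cite{Cas21}, put $\Psi=i^*j_{!*}[-1]$.

\begin{lem}\label{psi}
The functor $\Psi$ preserves perversity.
\end{lem}

\begin{proof}
After an embedding, we may assume that the scheme is smooth over $C$. The Riemann--Hilbert correspondence of \cite[\S9, 11.3, 11.5.4]{EK} matches perverse sheaves with unit $F$-modules, and it matches $i^*[-1]$ with derived pullback of $\cO$-modules. Pullback to a divisor has Tor-amplitude one. Hence $i^*[-1]$ sends perverse sheaves to perverse degrees $0$ and $1$. The term in degree $1$ is the largest quotient supported over $0$, which vanishes for an intermediate extension.
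\end{proof}

Call a perverse sheaf \emph{horizontal} if none of its composition factors is supported over $0$. A horizontal sheaf $\cK$ is canonically isomorphic to $j_{!*}j^*\cK$. By Lemma \ref{psi}, $i^*[-1]$ is an exact functor on horizontal sheaves.

\begin{defn}\label{defZ}
Identify $\Gr_\cG|_{C^\circ}$ with $\Gr\times C^\circ$ using the local coordinate $t/x-1$ at $x$. For $\cF\in\Sat$, let $\cF^\natural$ be the perverse sheaf corresponding to $\cF\boxtimes\Fp[1]$. We set
\[
\widetilde{\cF}=j_{!*}\cF^\natural,\qquad \cZ(\cF)=\Psi(\cF^\natural).
\]
The same formula with the coordinate $t-x$ defines $\Zadd(\cF)$.
\end{defn}

A semisimple object is a sum of shifted constant sheaves, so the two definitions agree canonically on it. In general, $\cF^\natural$ is equivariant for the global positive loop group $\mathcal{L}^+\cG$. It is also $\tilde T$-equivariant, because loop rotation preserves $t/x$. The same then holds for $\widetilde\cF$. In particular $\cZ(\cF)$ lies in $\PI$ and is $\tilde T$-equivariant.

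\subsection{First properties of $\cZ$}

\begin{prop}\label{horizontal}
The sheaf $\widetilde\cF$ is horizontal. It has one composition factor $\IC_{\cX_\mu}$ for each composition factor $\IC_\mu$ of $\cF$, and the functor $\cF\mapsto\widetilde\cF$ is exact.
\end{prop}

\begin{proof}
The factors that are not supported over $0$ are as stated, by Theorem \ref{localmodel}. Any other factor has the form $\IC_v$ by equivariance. Suppose there is one, and choose a composition series in which such a factor occurs as low as possible. It is not at the bottom, since $\widetilde\cF$ is an intermediate extension. Together with the factor below it, it forms a $\tilde T$-equivariant extension of $\IC_v$ by some $\IC_{\cX_\mu}$. This extension splits by Proposition \ref{weights}, so the two factors can be exchanged, a contradiction. Finally, $j_{!*}$ preserves injections and surjections, so exactness follows by counting lengths.
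\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Proposition \ref{horizontal} and Theorem \ref{localmodel} show that $\cZ$ is exact and satisfies (i). It kills no simple object, so it is faithful. Lemma \ref{acyclic} gives a canonical isomorphism $R\pi_*\cZ_\mu\cong\IC_\mu$. This proves (ii) for semisimple objects.

In general it shows that $R\pi_*\cZ(\cF)$ is a $\tilde T$-equivariant perverse sheaf with the same composition factors as $\cF$. We check that each subquotient of length two splits. By \eqref{ext} we may assume it is an extension of $\IC_\lambda$ by $\IC_\mu$ with $\lambda<\mu$. Its pullback to $\Fl$ splits by Proposition \ref{weights}, applied to $X=\pi^{-1}(\Gr_{\le\mu})$. Since $\pi$ is acyclic, the subquotient itself splits.
\end{proof}

\section{Proofs of the convolution properties}

\subsection{Beilinson--Drinfeld and convolution Grassmannians}

\begin{prop}\label{BDgood}
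The variety $\cX_{\mu,w}$ is good for all $\mu$ and $w$.
\end{prop}

\begin{proof}
If $\ell(w)=0$ then $\cX_{\mu,w}$ is universally homeomorphic to $\cX_\mu$. Now suppose that $X=\cX_{\mu,w}$ is good and that $ws>w$ for a simple reflection $s$. Relaxing the level structure at $0$ to the parahoric attached to $s$ defines a $\mathbb{P}^1$-bundle $q_s$ with source $\GrBD$. Put $X'=q_s(X)$. Then $q_s^{-1}(X')=\cX_{\mu,ws}$, since both are irreducible and they agree over $C^\circ$. So it suffices to show that $X'$ is good.

The map $X\to X'$ is birational, and it is acyclic by Lemma \ref{acyclic}. Hence
\[
\cK:=\one_{X'}[\dim X']=Rq_{s*}\IC_X.
\]
For dimension reasons, $\cK$ lies in ${}^pD^{\le0}$ and has no nonzero map to a perverse sheaf supported over $0$. Over $C^\circ$ it is perverse and simple, because $\Gr_{\le\mu}\times C^\circ\times\Fl_{ws}$ is strongly $F$-regular \cite[\S2.4]{Cas21}.

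Suppose that $\cK$ is not a simple perverse sheaf. Its lowest perverse cohomology sheaf, in degree $-m\le0$ say, then has a simple subobject $\mathcal S$ supported over $0$. By equivariance, $q_s^*\mathcal S[1]=\IC_v$ for some $v$. Therefore
\[
0\ne\Hom(\mathcal S[m],\cK)=\Hom(\IC_v,\IC_X[1-m]).
\]
This forces $m=0$. The left side is then a group of morphisms between constructible perverse sheaves, so it is finite. This contradicts Proposition \ref{weights}.
\end{proof}

We recall from \cite[\S3]{Cas21} the three global convolution maps
\[
m_1\colon\cX_\mu\ttimes\Fl_w\to\cX_{\mu,w},\qquad m_2\colon\Fl_w\ttimes\cX_\mu\to\cX_{\mu,w},\qquad m_3\colon\cX_\lambda\ttimes_C\cX_\mu\to\cX_{\lambda+\mu}.
\]
They compose two modifications of a $\cG$-torsor, made at $(x,0)$, $(0,x)$ and $(x,x)$ respectively. They are proper and surjective, and over $0$ they are convolution maps for $\Fl$. Over $C^\circ$ the first two are isomorphisms, and the third is the convolution map for $\Gr$.

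The varieties $\cX_\mu\times\Fl_w$ and $\cX_\lambda\times_C\cX_\mu$ are Cohen--Macaulay. As in \cite[\S3.2]{Cas21}, smooth descent and Proposition \ref{horizontal} therefore give perverse sheaves $\widetilde\cF\tbox\cE$, $\cE\tbox\widetilde\cF$ and $\widetilde\cF\tbox_C\widetilde{\cF'}$, with the shifts normalized for perversity. They are exact in each variable. Applying $i^*[-1]$ to them gives $\cZ(\cF)\tbox\cE$, $\cE\tbox\cZ(\cF)$ and $\cZ(\cF)\tbox\cZ(\cF')$. When the arguments are simple, they are the shifted constant sheaves on the sources of $m_1$, $m_2$ and $m_3$.

\begin{proof}[Proof of Theorem \ref{main} (iii) and (iv)]
The maps $m_1$ and $m_2$ are acyclic by Lemma \ref{acyclic}. Hence $Rm_{1*}(\widetilde\cF\tbox\cE)$ and $Rm_{2*}(\cE\tbox\widetilde\cF)$ are iterated extensions of complexes $\one_{\cX_{\mu,w}}[\dim\cX_{\mu,w}]$. By Proposition \ref{BDgood}, both are horizontal perverse sheaves. Both restrict to $\cF^\natural\boxtimes\cE$ over $C^\circ$, so both are canonically its intermediate extension. Proper base change now gives natural isomorphisms
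\[
\cZ(\cF)*\cE\cong\Psi(\cF^\natural\boxtimes\cE)\cong\cE*\cZ(\cF).
\]
The middle term is perverse by Lemma \ref{psi}. The left term is $I$-equivariant because the convolution map is.
\end{proof}

\subsection{Weakly central sheaves}
Call a finitely supported function $\varphi\colon\tilde W\to\mathbb{Z}$ \emph{balanced} if
\[
\varphi(\min(w,ws))=\varphi(\min(w,sw))
\]
for all $w$ and all simple reflections $s$. The next lemma is an integral form of the fact that the center of the Iwahori mod $p$ Hecke algebra embeds in the spherical algebra \cite{Vig05,Oll14}.

\begin{lem}\label{balanced}
A balanced function is determined by its values on the elements $w$ that are minimal in $wW$.
\end{lem}

\begin{proof}
Let $\varphi\neq0$ be balanced, and let $M$ be the set of elements of maximal length in its support. We must find a minimal coset representative in $M$.

If $w\in M$ and $ws>w$, then $\varphi(w)=\varphi(\min(ws,sws))$, so $sws\in M$. Induction along a reduced word shows that $y^{-1}wy\in M$ whenever $y$ lies in the affine Weyl group and $\ell(wy)=\ell(w)+\ell(y)$.

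Let $\mathfrak a$ be the base alcove. Choose $y$ so that $wy$ is minimal in $wyW$ and $wy\mathfrak a$ lies deep in the Weyl chamber containing $w\mathfrak a$. Every hyperplane separating $\mathfrak a$ from $w\mathfrak a$ then separates $\mathfrak a$ from $wy\mathfrak a$. So $\ell(wyw_0)=\ell(w)+\ell(y)+\ell(w_0)$, where $w_0$ is the longest element of $W$. Thus $w'=y^{-1}wy$ lies in $M$ and satisfies $\ell(w'w_0)\ge\ell(w')+\ell(w_0)$. It is therefore minimal in $w'W$.
\end{proof}

\begin{prop}\label{central}
Let $\cE\in\PI$ be weakly central. If $\cH^i(R\pi_*\cE)=0$ then $\cH^i(\cE)=0$. If $\cH^i(R\pi_*\cE)\cong\one_{\Gr_{\le\nu}}$ then $\cH^i(\cE)\cong\one_{\cA(\nu)}$.
\end{prop}

\begin{proof}
The cohomology sheaves of $\cE$ are constant on Schubert cells, and cells of positive dimension have no compactly supported cohomology. Put $\cH=\cH^i(\cE)$. By proper base change, $\cH^i(R\pi_*\cE)=\pi_*\cH$, and its stalk at $\pi(w)$ is $\cH_w$ when $w$ is minimal in $wW$. In the same way, the isomorphic sheaves
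\[
\cH^i(\cE*\one_{\Fl_s})\quad\text{and}\quad\cH^i(\one_{\Fl_s}*\cE)
\]
have stalks $\cH_{\min(w,ws)}$ and $\cH_{\min(w,sw)}$ at $w$. So $w\mapsto\dim\cH_w$ is balanced, and Lemma \ref{balanced} gives the first assertion.

In the second case the global sections of $\cH$ are spanned by one section $\epsilon$, which is $I$-invariant since $I$ is connected. It induces a nonzero section of each of the two displayed sheaves. The first sheaf has the same global sections as $\cH$, so the isomorphism matches the induced sections up to a scalar. Hence the indicator function of the support of $\epsilon$ is balanced.

The indicator function of $\Adm(\nu)$ is also balanced, because $\cZ_\nu$ is weakly central. Our three balanced functions agree on minimal coset representatives, so they are equal. This says that $\cH$ is supported on $\cA(\nu)$ and is trivialized there by $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (v)]
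By (iii) and (iv), $\cZ_\lambda*\cZ_\mu$ is perverse and weakly central. The maps
\[
\cA(\lambda)\ttimes\cA(\mu)\to\cA(\lambda)\ttimes\Gr_{\le\mu}\to\Gr_{\le\lambda}\ttimes\Gr_{\le\mu}\to\Gr_{\le\lambda+\mu}
\]
are acyclic. For the first two this is Lemma \ref{acyclic}, and for the last it is the identity $\IC_\lambda*\IC_\mu=\IC_{\lambda+\mu}$ of \cite[1.2]{Cas22}. So $R\pi_*(\cZ_\lambda*\cZ_\mu)\cong\IC_{\lambda+\mu}$, and Proposition \ref{central} gives $\cZ_\lambda*\cZ_\mu\cong\cZ_{\lambda+\mu}$. Taking stalks shows that $m_3$ is acyclic over $0$, and hence everywhere.

It follows that $Rm_{3*}(\widetilde\cF\tbox_C\widetilde{\cF'})$ is an iterated extension of sheaves $\IC_{\cX_{\lambda+\mu}}$. It is thus the intermediate extension of its restriction $(\cF*\cF')^\natural$ to $C^\circ$. Applying $i^*[-1]$ proves (v).
\end{proof}

\section{Obstructions}

\subsection{Transversal slices}\label{slices}
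In this section we use the coordinate $z=t-x$ on $\Gr$. It gives a proper map $\Gr_\cG\to\Gr\times C$, which is an isomorphism over $C^\circ$ and is $\pi$ over $0$. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of its opposite. Let $G_1[z^{-1}]$ be the kernel of $G[z^{-1}]\to G$.

Let $\lambda\le\mu$ be dominant, and put $n=\dim\Gr_{\le\mu}-\dim\Gr_{\le\lambda}$. Consider the slice
\[
S=S^\mu_\lambda=\Gr_{\le\mu}\cap\, G_1[z^{-1}]z^\lambda.
\]
Let $U_\lambda\subset U[z]$ be the product of the groups $u_\alpha(z^jk)$ for $\alpha>0$ and $0\le j<\langle\alpha,\lambda\rangle$. Then $U_\lambda\times S\to\Gr_{\le\mu}$ is an open immersion, and $S$ meets $\Gr_{\le\lambda}$ only in $z^\lambda$ \cite[\S2.3]{Zhu17}. So $S$ is an integral, Gorenstein, strongly $F$-regular affine variety of dimension $n$. Loop rotation grades $\cO(S)$ positively, with vertex $z^\lambda$.

Let $Y\subset\cX_\mu$ be the preimage of $S\times C$, and let $q\colon Y\to S\times C$ be the projection. It is proper and is an isomorphism over $C^\circ$. The group $U_\lambda$ acts on $\cX_\mu$, and $U_\lambda\times Y$ is open in $\cX_\mu$. Hence $Y$ is integral, normal and Cohen--Macaulay of dimension $n+1$. The case $\mu=\lambda$ shows that $\Gamma=Y\cap\cX_\lambda$ is, as a set, the section $z^\lambda$ of $Y\to C$. It meets the special fiber $Y_0$ in the point $o=t_\lambda$.

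We now recall coordinates that are familiar from the theory of slices and zastava spaces \cite{KWWY,BFN}. Let $\alpha_i$ be the simple roots, and choose fundamental weights $\varpi_i$. Let $V_i$ be the Weyl module of lowest weight $-\varpi_i$. Each point of $S$ has a unique lift
\[
g\in G_1[z^{-1}]z^\lambda\cap z^\lambda G_1[z^{-1}].
\]
The matrix of $z^{\langle\varpi_i,\mu\rangle}g$ on $V_i$ has entries in $\cO(S)[z]$. Let $\left(\begin{smallmatrix}d_i&c_i\\ b_i&a_i\end{smallmatrix}\right)$ be its block for the weights $-\varpi_i+\alpha_i$ and $-\varpi_i$. Then
\begin{equation}\label{FZ}
a_id_i-b_ic_i=z^{\langle\alpha_i,\mu\rangle}\prod_{j\ne i}a_j^{-\langle\alpha_i,\alpha_j^\vee\rangle}.
\end{equation}
This is an identity of Fomin--Zelevinsky \cite{FZ} between minors on $G$. It holds in every characteristic, since both sides are invariant under $U\times U^-$ and can be compared on $T$. Any other lift in $G_1[z^{-1}]z^\lambda$ differs from $g$ by a right factor in $U^-[z]$, so it gives the same $a_i$ and $c_i$.

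Suppose that $\mu-\lambda=\sum_{i\in J}\alpha_i^\vee$ is a sum of distinct simple coroots. Comparing degrees gives $a_j=1$ for $j\notin J$, and
\[
a_i=z-\tau_i,\qquad \tau_i,\,b_i,\,c_i\in\cO(S)\qquad\text{for } i\in J.
\]
These three functions are homogeneous. The function $\tau_i$ is $T$-invariant of degree one, while $T$ scales $c_i$ by $\alpha_i$ and $b_i$ by $-\alpha_i$.

\subsection{Explicit extensions}\label{explicit}
Part (i) of the next lemma is well known in characteristic zero \cite{MOV}.

\begin{lem}\label{klein}
Let $\kappa$ and $\nu=\kappa+\alpha_i^\vee$ be dominant, and put $m=\langle\alpha_i,\nu\rangle$.
\begin{enumerate}[{\normalfont (i)}]
\item The functions $(\tau,b,c)=(\tau_i,b_i,c_i)$ identify $S^\nu_\kappa$ with the surface $bc=-\tau^m$. Its dualizing module is generated by $\theta_0=\dlog c\wedge d\tau$.
\item The line bundle $\mathcal{E}xt^2(\cO_{\Gr_{\le\kappa}},\cO_{\Gr_{\le\nu}})$ on $\Gr_{\le\kappa}$ has a nowhere vanishing $L^+G$-invariant section $\eta^\nu_\kappa$. For dominant $\lambda\le\kappa$, it induces a surjection $\omega(S^\nu_\lambda)\to\omega(S^\kappa_\lambda)$ of dualizing modules that lowers degrees by one.
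\end{enumerate}
\end{lem}

\begin{proof}
Setting $z=\tau$ in \eqref{FZ} gives a map to the surface. Put $d=(z^m-\tau^m)/(z-\tau)$, and let $\phi_i\colon \mathrm{SL}_2\to G$ be the root homomorphism. Then
\[
\phi_i\begin{pmatrix}dz^{1-m}&cz^{-1}\\ bz^{1-m}&1-\tau z^{-1}\end{pmatrix}z^\kappa
\]
lies in the Schubert variety of $\nu$ for the Levi subgroup attached to $\alpha_i$, and it defines a section of this map. Both varieties are integral surfaces, so (i) follows.

The sheaf in (ii) is $\omega_{\Gr_{\le\kappa}}\otimes\omega_{\Gr_{\le\nu}}^{-1}$, and it is a line bundle because both varieties are Gorenstein. Its fiber at $z^\kappa$ is dual to the line spanned by $\theta_0$, so $T$ acts trivially on it. The stabilizer of $z^\kappa$ is connected with maximal torus $T$, so it also acts trivially. We get an invariant trivialization on the open orbit, unique up to a scalar. It extends to a trivialization on $\Gr_{\le\kappa}$, which is normal with boundary of codimension at least two. By uniqueness it is an eigenvector for loop rotation. Its degree can be read off at $z^\kappa$, where $\deg\theta_0=1$.
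\end{proof}

We also regard $\eta^\nu_\kappa$ as a morphism $\cO_{\Gr_{\le\kappa}}\to\cO_{\Gr_{\le\nu}}[2]$, and as a class in $H^2_{\Gr_{\le\kappa}}(\Gr_{\le\nu},\cO)$.

For the rest of this subsection, assume that $G$ is as in Theorem \ref{thmnolift}. Number the simple roots so that $\langle\alpha_1,\alpha_2^\vee\rangle=-1$. Choose $\mu$ in the coroot lattice with
\begin{equation}\label{choice}
\langle\alpha_1,\mu\rangle=p-1,\qquad\langle\alpha_j,\mu\rangle\gg0\quad(j\ne1).
\end{equation}
For example, add to $(1-p)\alpha_2^\vee$ a large and sufficiently divisible multiple of the sum of the fundamental coweights with $j\neq1$. Put $\nu=\mu-\alpha_2^\vee$ and $\lambda=\nu-\alpha_1^\vee$. These are dominant, and $\langle\alpha_1,\nu\rangle=p$. The slice $S=S^\mu_\lambda$ has dimension four, and \eqref{FZ} gives
\begin{equation}\label{h}
h:=b_1c_1=\tau_1^{p-1}\tau_2-\tau_1^p.
\end{equation}

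\begin{lem}\label{theta}
The form $\theta=\dlog c_1\wedge\dlog c_2\wedge d\tau_1\wedge d\tau_2$ generates $\omega(S)$.
\end{lem}

\begin{proof}
For $i=1,2$, the point $u_{\alpha_i}(z^{-1})z^\lambda$ lies in the $L^+G$-orbit of $z^{\lambda+\alpha_i^\vee}$. So it lies in $S$, and $c_i=1$ there. Thus $c_i\ne0$.

The groups $U^-$ and $T_{\mathrm{ad}}$ act on $S$. The element $u_{-\alpha_i}(r)$ changes $\tau_i$ to $\tau_i-rc_i$ and fixes the other $\tau_j$. Evaluating $\theta$ on the vector fields defined by $-\alpha_1$, $-\alpha_2$ and the first two fundamental coweights gives $\pm c_1c_2$. Hence $\theta\ne0$.

A pole of $\theta$ can only lie along a prime divisor on which $c_1c_2$ vanishes. By \eqref{FZ}, one of the linear forms $l\in\{\tau_1,\tau_2,\tau_1-\tau_2\}$ vanishes there. For a suitable linear form $l'$ we have
\[
\theta=l\cdot\dlog c_1\wedge\dlog c_2\wedge\dlog l\wedge dl'.
\]
A wedge product of logarithmic differentials has at most simple poles, so $\theta$ is regular.

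Finally, Lemma \ref{klein} gives a surjection $\omega(S)\to\omega(S^\nu_\lambda)$ of degree $-1$. So the free module $\omega(S)$ is generated in degree two, which is the degree of $\theta$.
\end{proof}

Write $\langle\ ,\ \rangle$ for the local duality pairing between the top local cohomology of a slice at its vertex and its dualizing module.

\begin{prop}\label{classf}
There is an $L^+G$-invariant class $f\in H^4_{\Gr_{\le\lambda}}(\Gr_{\le\mu},\cO)$ whose restriction to $S$ has the following property: $\langle f,\tau_1^i\tau_2^j\theta\rangle\ne0$ if and only if $(i,j)=(p-2,0)$.
\end{prop}

\begin{proof}
We first work on the open subset $X=L^+G\cdot S^\nu_\lambda$ of $\Gr_{\le\nu}$. The slice $S^\nu_\lambda$ is the surface $bc=-\tau^p$, whose ring has the monomial basis $\tau^ib^j$, $\tau^ic^j$. After scaling, the class $\eta=\eta^\nu_\lambda$ sends $\psi\theta_0$ to the constant term of $\psi$. Frobenius is dual to the Cartier operator, so $F(\eta)$ sends $\psi\theta_0$ to the coefficient of $\tau^{p-1}$ in $\psi$. In particular $F(\eta)$ is killed by $b$ and $c$. We will multiply it by $\tau$ in an invariant way.

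Let $X'\subset X\times\Spec k[\epsilon]/(\epsilon^p)$ be the closed subscheme on which the matrix of $z^{\langle\varpi_1,\nu\rangle}g$ on $V_1$ vanishes at $z=\epsilon$. This condition is independent of the lift $g$ and is stable under $L^+G$. Over the slice it forces $\epsilon=\tau$ and $b=c=0$.

Conversely, on the subscheme $b=c=0$ we have $\tau^p=0$ and $g=z^\nu\alpha_1^\vee(z-\tau)^{-1}$. The matrix then acts on the weight $-\varpi_1+\beta$ by
\[
z^{\langle\beta,\nu\rangle}(z-\tau)^{1-\langle\beta,\alpha_1^\vee\rangle}.
\]
Since $z^p=(z-\tau)^p$, this is a multiple of $z-\tau$. Indeed, it equals $z-\tau$ for $\beta=0$ and $(z-\tau)^{p-1}$ for $\beta=\alpha_1$. All other $\beta$ involve another simple root, so $\langle\beta,\nu\rangle\gg0$ by \eqref{choice}.

By equivariance, $X'$ is therefore an $L^+G$-stable closed subscheme of $X$ that meets the slice in $b=c=0$. Its ideal kills $F(\eta)$. The function $\epsilon$ on $X'$ is invariant and restricts to $\tau$. So $f_1=\epsilon F(\eta)$ is a well-defined invariant class, and it sends $\psi\theta_0$ to the coefficient of $\tau^{p-2}$. It extends uniquely to $H^2_{\Gr_{\le\lambda}}(\Gr_{\le\nu},\cO)$, because $\Gr_{\le\lambda}-X$ has codimension at least four in the Cohen--Macaulay variety $\Gr_{\le\nu}$.

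Let $f$ be the image of $f_1$ under $\eta^\mu_\nu\colon\cO_{\Gr_{\le\nu}}\to\cO_{\Gr_{\le\mu}}[2]$. On slices this map is dual to $\omega(S)\to\omega(S^\nu_\lambda)$, which sends $\theta$ to a nonzero scalar multiple of $\theta_0$ by Lemma \ref{theta}. On $S^\nu_\lambda$ we have $\tau_1=\tau$ and $\tau_2=0$, and the result follows.
\end{proof}

\subsection{The additive coordinate}

\begin{lem}\label{twocomp}
If $\lambda<\mu$ are dominant, then $t_\lambda\le t_{\mu'}$ for some $\mu'\in W\mu$ different from $\mu$.
\end{lem}

\begin{proof}
We have $t_\lambda\in\Adm(\mu)$ because $\cX_\lambda\subset\cX_\mu$. So we may assume that $t_\lambda<t_\mu$. Then $t_\lambda\le w<t_\mu$, where $w$ is obtained from $t_\mu$ by reflecting in an affine hyperplane for some root $\alpha$. The hyperplanes for $\alpha$ cut the apartment into strips. Reflection in one of them lowers an alcove in the Bruhat order exactly when it brings its strip closer to that of the base alcove.

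The strips of $t_\mu$ and $t_{s_\alpha\mu}$ are both at distance $|\langle\alpha,\mu\rangle|$, and the strip of $w$ is closer. In particular $s_\alpha\mu\ne\mu$. As $w$ and $t_{s_\alpha\mu}$ also differ by such a reflection, we get $w<t_{s_\alpha\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmadd}]
Let $\cK=j_{!*}(\cF\boxtimes\Fp[1])$, formed with the coordinate $z$. Apart from factors supported over $0$, it has the same composition factors as $\widetilde\cF$. Under $i^*[-1]$, a factor supported over $0$ contributes the negative of its class to the Grothendieck group. Hence the number of such factors is $\length\cZ(\cF)-\length\Zadd(\cF)$. We must show that $\cK$ is not horizontal when $\cF$ is not semisimple.

The functor $j_{!*}$ preserves subquotients. By \eqref{ext} we may thus assume that $\cF$ is a nonsplit extension of $\IC_\lambda$ by $\IC_\mu$, for some dominant $\lambda<\mu$. Suppose that $\cK$ is horizontal. In the notation of Section \ref{slices}, put
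\[
H=H^n_{z^\lambda}(S,\cO),\qquad M=H^n_\Gamma(Y,\cO).
\]
Since $S$ is $F$-rational, $H$ has no proper nonzero $F$-stable submodule \cite{Smi97}, and $F$ is injective on $H$. We have $H^{n+1}_\Gamma(Y,\cO)=0$ by the Hartshorne--Lichtenbaum theorem. As $Y_0$ is Cohen--Macaulay, it follows that
\[
M\subset M[x^{-1}]=H[x^{\pm1}],\qquad M/xM=H^n_o(Y_0,\cO).
\]
Moreover $S\times C$ is pseudo-rational \cite{Smi97}, so $\omega_{S\times C}=q_*\omega_Y$. Duality gives a map $Rq_*\cO_Y\to\cO_{S\times C}$ that is the identity over $C^\circ$. Therefore $M\subset H[x]$.

The class of $\cF$ remains nonzero on $U_\lambda\times S$ by Lemma \ref{purity}, and hence on $S$ by equivariance. By \eqref{AS} and Lemma \ref{graded}, it is represented there by a nonempty sum $\sum f_m$ of nonzero homogeneous elements of $H$. We can arrange that the degrees $m$ are nonzero and that no ratio of two of them is a power of $p$.

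Since $\cK$ is an extension of $\IC_{\cX_\lambda}$ by $\IC_{\cX_\mu}$, this class extends from $S\times C^\circ$ to $H^{n+1}_\Gamma(Y,\Fp)=M/(1-F)$. So $\sum f_m$ lies in the image of $1-F$ on the graded module $M[x^{-1}]/M$. By Lemma \ref{graded}, some $F^e(f_m)$ lies in $M$. Thus $H\cap M$ is a nonzero $F$-stable submodule of $H$, and so it equals $H$. We conclude that $M=H[x]$, and that $H^n_o(Y_0,\cO)\cong H$ as $\cO(S)$-modules.

Every nonzero element of $\cO(S)$ acts surjectively on $H$. On the other hand, by Lemma \ref{twocomp} some component $Y'$ of $Y_0$ through $o$ lies in $\Fl_{t_{\mu'}}$ with $\mu'\neq\mu$, so it does not dominate $S$. The nonzero quotient $H^n_o(Y',\cO)$ of $H^n_o(Y_0,\cO)$ is then killed by a nonzero element of $\cO(S)$. This is a contradiction.

It remains to exhibit an object that is not semisimple when $G$ is not a torus. Any invariant class $\eta^\nu_\kappa$ from Lemma \ref{klein} defines an equivariant extension by \eqref{AS}. Its restriction to the slice is homogeneous of nonzero degree, so the extension is nonsplit by Lemma \ref{graded}.
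\end{proof}

\subsection{Nonexistence of central lifts}
We return to $\lambda$, $\mu$ and $f$ from Section \ref{explicit}. On $Y$ we have the functions $t_i=\tau_i+x$ for $i=1,2$, so that $a_i=t-t_i$.

\begin{lem}\label{units}
The functions $t_1$ and $t_2$ are units in $\widehat\cO_{Y,o}[x^{-1}]$.
\end{lem}

\begin{proof}
Put $R=\widehat\cO_{Y,o}$. The tautological $R$-point of $\Gr_\cG$ lifts to an element $\tilde g\in\cG(R(\!(z)\!))$ that reduces to $z^\lambda$. Then $g=\tilde gg_0$, where $g_0\in G(R[\![z]\!])$ reduces to $1$. Substituting $z=-x$ sends $\tilde g$ into $B(R[x^{-1}])$, and it sends $g_0$ into the big cell $BU^-(R)$. So the principal minors $a_i(-x)=-t_i$ are units in $R[x^{-1}]$.
\end{proof}

\begin{lem}\label{sigma}
Let $V\subset\Spec k[r]\times Y$ be the open subset where $1+rh\ne0$. There is a morphism $\gamma\colon V\to\cG[t]$ such that $\sigma_r(y)=\gamma(r,y)\cdot y$ lies in $Y$. The maps $\sigma_r$ commute with $T$ and fix $o$, the map $\sigma_0$ is the identity, and
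\[
\sigma_r^*x=x,\qquad\sigma_r^*t_1=\frac{t_1}{1+rh},\qquad\sigma_r^*t_2=t_2.
\]
\end{lem}

\begin{proof}
We apply a root subgroup and then return to the slice by a Gauss decomposition, as in \cite{BFN}. Let $R=\cO(S)[x,r,(1+rh)^{-1}]$ and $g'=u_{-\alpha_1}(trb_1)\,g$. Then
\[
a_1(g')=a_1+trb_1c_1=(1+rh)t-t_1,\qquad a_j(g')=a_j\quad(j\ne1).
\]
These polynomials in $z$ have the same degrees as the $a_j$, and their leading coefficients are units. So over $R(\!(z^{-1})\!)$ we can write uniquely
\[
g'=u_+\,u_1\,y_1\,z^\lambda\,u_1^-\,y_0\,u_+^-.
\]
Here $u_+\in U(R[z])$, $u_+^-\in U^-(R[z])$ and $y_0\in T(R)$. The elements $u_1$, $y_1$, $u_1^-$ are $R[\![z^{-1}]\!]$-points of $U$, $T$, $U^-$ that are congruent to $1$ modulo $z^{-1}$.

Since $\lambda$ is dominant, $z^\lambda u_1^-z^{-\lambda}$ is also congruent to $1$. The element $g''=u_1y_1z^\lambda u_1^-$ lies in $G(R[z^{\pm1}])$, and hence in $G_1[z^{-1}]z^\lambda$. Put $\gamma=u_+^{-1}u_{-\alpha_1}(trb_1)$. Its value at $t=0$ lies in $U$, so $\gamma\in\cG(R[t])$. It carries $g$ to the point of $S$ represented by $g''$.

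Each $a_j(g'')$ is the monic multiple of $a_j(g')$, which gives the formulas. The construction commutes with conjugation by $T$, and $\gamma=1$ wherever $rb_1=0$.
\end{proof}

We need a residue pairing. Let $X$ be a normal variety of dimension five that is flat over $C$, and let $E\subset X_0$ be a closed subset that is proper over $k$. Let $\zeta\in H^4_E(X_0,\cO)$, and let $\Theta$ be a rational $5$-form such that $x\Theta$ is regular near $E$. Multiply the boundary $\partial\zeta\in H^5_E(X,x\cO_X)$ by $\Theta$ and apply the trace $H^5_E(X,\omega_X)\to k$. We denote the result by $\langle\zeta,\Theta\rangle$. Grothendieck duality gives the following properties.
\begin{enumerate}[(R1)]
\item The pairing vanishes if $\Theta$ is regular near $E$.
\item It is unchanged by enlarging $E$ and by pulling back along a proper birational map. If $E$ is a point, it is also unchanged by pulling back along a $C$-morphism that induces an isomorphism of completed local rings.
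\item If $\Theta$ is \emph{logarithmic}, meaning a wedge product of logarithmic differentials, then $\langle F\zeta,\Theta\rangle=\langle\zeta,\Theta\rangle^p$. This is because the Cartier operator fixes $\Theta$.
\item If $X=S\times C$ and $\Theta=\xi\wedge\dlog x$, it is the local duality pairing $\langle\zeta,\xi\rangle$ up to sign.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmnolift}]
By \eqref{AS} and \eqref{ext}, the class $f$ defines an extension $\cF$ of $\IC_\lambda$ by $\IC_\mu$. It is $L^+G$-equivariant since $f$ is invariant. Suppose that $\cE\in\PI$ satisfies $R\pi_*\cE\cong\cF$. If $\cE$ is weakly central, then Proposition \ref{central} determines its cohomology sheaves, and truncation exhibits it as an extension of $\cZ_\lambda$ by $\cZ_\mu$. So we may assume that $\cE$ is such an extension.

Its class lies in $H^5_{\cA(\lambda)}(\cA(\mu),\Fp)$. After scaling by $\Fp^\times$, it pushes forward to the class of $\cF$. Since $\dim Y_0=4$, its restriction to $Y_0$ is represented by some $\zeta\in H^4_o(Y_0,\cO)$.

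We record two consequences of \eqref{AS}. Let $E=q^{-1}(z^\lambda,0)$. By adjunction, the class of $\cE$ and the pullback of the class of $\cF$ agree in cohomology with supports in $\pi^{-1}(\Gr_{\le\lambda})\cap\cA(\mu)$. Hence
\begin{equation}\label{rel1}
\zeta-q^*f\in(1-F)H^4_E(Y_0,\cO).
\end{equation}
Next, over $x=0$ the map $\gamma$ of Lemma \ref{sigma} takes values in $I$. Since $\cE$ is $I$-equivariant, its class has the same pullback to the special fiber of $V$ along $\sigma$ and along the projection. Hence
\begin{equation}\label{rel2}
\zeta-\sigma^*\zeta\in(1-F)\big(k[r]\otimes H^4_o(Y_0,\cO)\big).
\end{equation}

For $r\in k$, consider the logarithmic forms
\begin{align*}
\Omega&=\dlog c_1\wedge\dlog c_2\wedge\dlog t_1\wedge\dlog t_2\wedge\dlog x=\frac{1}{t_1t_2}\,\theta\wedge\dlog x,\\
\Xi_r&=\dlog c_1\wedge\dlog c_2\wedge\dlog\frac1{1+rh}\wedge\dlog\tau_2\wedge\dlog x=\frac{r\tau_1^{p-2}}{1+rh}\,\theta\wedge\dlog x.
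\end{align*}
The last equality uses $\partial h/\partial\tau_1=-\tau_1^{p-2}\tau_2$, which follows from \eqref{h}. The resulting cancellation of the pole along $\tau_2=0$ is the reason for the choice \eqref{choice}.

Both forms have at most simple poles along the components of $Y_0$. By Lemmas \ref{theta} and \ref{units} and the normality of $Y$, the form $x\Omega$ is regular near $o$, and $x\Xi_r$ is regular near $E$.

Since $\sigma_0$ is the identity, $\sigma_r$ induces an automorphism of $\widehat\cO_{Y,o}$ for all but finitely many $r$. We restrict to these $r$. The ratios $\sigma_r^*c_i/c_i$ are $T$-invariant rational functions. The field of such functions has transcendence degree three and contains $\sigma_r^*t_1$, $t_2$ and $x$. So these ratios do not contribute to $\sigma_r^*\Omega$, and Lemma \ref{sigma} gives
\begin{equation}\label{pull}
\sigma_r^*\Omega-\Omega=\frac{\tau_2}{t_2}\,\Xi_r=\Xi_r-\frac{rt_1\tau_1^{p-2}}{1+rh}\,x\Omega.
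\end{equation}
The last term is regular near $o$.

The function $h$ vanishes on $E$, so it acts locally nilpotently on the local cohomology groups above. All the pairings below are therefore polynomials in $r$. Write $\equiv$ for congruence modulo $\{Q-Q^p:Q\in k[r]\}$. Then
\begin{align*}
0&\equiv\langle\zeta-\sigma_r^*\zeta,\sigma_r^*\Omega\rangle&&\text{by \eqref{rel2} and (R3)}\\
&=\langle\zeta,\sigma_r^*\Omega-\Omega\rangle&&\text{by (R2)}\\
&=\langle\zeta,\Xi_r\rangle&&\text{by \eqref{pull} and (R1)}\\
&\equiv\langle q^*f,\Xi_r\rangle&&\text{by \eqref{rel1}, (R2) and (R3)}\\
&=\pm\big\langle f,\,r\tau_1^{p-2}(1+rh)^{-1}\theta\big\rangle&&\text{by (R2) and (R4)}\\
&=\pm r\,\langle f,\tau_1^{p-2}\theta\rangle&&\text{by Proposition \ref{classf}.}
\end{align*}
The last expression has degree exactly one in $r$. A nonconstant polynomial of the form $Q-Q^p$ has degree divisible by $p$, so we have reached a contradiction.
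\end{proof}

\begin{thebibliography}{KWWY}

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem[Cas21]{Cas21} R.~Cass, \emph{Central elements in affine mod $p$ Hecke algebras via perverse $\Fp$-sheaves}, Compos. Math. 157 (2021); arXiv:2004.00189.

\bibitem[Cas22]{Cas22} R.~Cass, \emph{Perverse $\Fp$-sheaves on the affine Grassmannian}, J. Reine Angew. Math. 785 (2022); arXiv:1910.03377.

\bibitem[CL]{CL} R.~Cass and J.~Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags}, arXiv:2503.01796.

\bibitem[CP]{CP} R.~Cass and C.~P\'epin, \emph{Constant term functors with $\Fp$-coefficients}, arXiv:2107.00714.

\bibitem[CX]{CX} R.~Cass and Y.~Xu, \emph{Geometrization of the Satake transform for mod $p$ Hecke algebras}, arXiv:2211.16226.

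\bibitem[EK]{EK} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque 293 (2004).

\bibitem[FHLR]{FHLR} N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{Singularities of local models}, arXiv:2208.12072.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[Gai01]{Gai01} D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory 8 (2014).

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. 126 (2005).

\bibitem[Oll14]{Oll14} R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory 8 (2014).

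\bibitem[Smi97]{Smi97} K.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997).

\bibitem[Vig05]{Vig05} M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann. 331 (2005).

\bibitem[Zhu14]{Zhu14} X.~Zhu, \emph{On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. 180 (2014).

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24 (2017); arXiv:1603.05593.

\end{thebibliography}

\end{document}
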